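\documentclass[10pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the singular CLT for the spherical ensemble]
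{A short proof of the singular central limit theorem\\ for the spherical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the central limit theorem of Chafa\"i, Garc\'ia-Zelada, and Xu for linear statistics of the spherical ensemble with logarithmic singularities. Differentiating one determinant yields a Lyapunov inequality for every determinantal process with a finite rank projection kernel. It reduces the theorem to the second and fourth moments of an increment of the test function, which come from Jensen's formula and from the triangle inequality. The argument also gives the covariance of the Green field, and allows the singularities to merge.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The eigenvalues of the ratio of two independent complex Ginibre matrices form a rotation invariant determinantal process on the Riemann sphere, called the spherical ensemble. The first main result of \cite{CGX} is a Central Limit Theorem (CLT) for its linear statistics when the test function has finitely many logarithmic singularities. Their proof isolates the singularities with cutoffs, treats one of them by an exact product formula, and then proves that the pieces decouple. We give a proof in which these three steps disappear. It treats all the singularities at once, through a general inequality for the characteristic function whose proof is half a page of linear algebra. The computation of the variance takes another half page, and recovers their second main result, on the correlations of the Green field, with an explicit error bound.

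Gaussian fluctuations at scale $\sqrt{\log n}$ for logarithms of characteristic polynomials are classical for Haar unitary matrices, see \cite{KS} and \cite{HKO}. For the Ginibre ensemble, see \cite{WW}.

\subsection{Spherical model}

Let $(Z_{n,1},\ldots,Z_{n,n})$ be a random vector of $\C^n$ with Lebesgue density proportional to
\begin{equation}\label{eq:gas}
  \prod_{j=1}^n(1+|z_j|^2)^{-(n+1)}\prod_{i<j}|z_i-z_j|^2.
\end{equation}
By \cite{Krishnapur}, this is the law of the spectrum of $AB^{-1}$, where $A$ and $B$ are independent $n\times n$ matrices with iid standard complex Gaussian entries. We only use \eqref{eq:gas}. The linear statistic of a test function $f$, and the uniform probability measure on the sphere $\Cb=\C\cup\{\infty\}$, are
\[
  L_n(f)=\sum_{j=1}^nf(Z_{n,j})
  \quad\text{and}\quad
  \mu(\dd z)=\frac{\dd^2z}{\pi(1+|z|^2)^2}.
\]

\subsection{Notation}

Half of the chordal distance on the unit sphere reads, in stereographic coordinates,
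\begin{equation}\label{eq:d}
  d(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}},
  \qquad
  d(z,\infty)=\frac{1}{\sqrt{1+|z|^2}}.
\end{equation}
We write $\|h\|_{\Lip}$ for the Lipschitz constant of $h:\Cb\to\R$ with respect to $d$, and $g_p=\log d(\cdot,p)$ for $p\in\Cb$. Up to constants, $g_p$ is the Green function of the sphere. We set $H_n=1+\frac12+\cdots+\frac1n$. The operator norm and the Hilbert--Schmidt norm are $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_2$.

\subsection{CLT for logarithmic singularities}

The following definition and theorem are Definition 1.1 and Theorem 1.2 of \cite{CGX}.

\begin{definition}[Logarithmic singularity]\label{df:sing}
Let $p_1,\ldots,p_k\in\Cb$ be distinct. Near $p_i$, use the coordinate $\zeta=z-p_i$ if $p_i\in\C$, and $\zeta=1/z$ if $p_i=\infty$. A smooth function $f:\Cb\setminus\{p_1,\ldots,p_k\}\to\R$ has logarithmic singularities with weights $c_1,\ldots,c_k\in\R\setminus\{0\}$ if, for each $i$, the function $f-c_i\log|\zeta|$ extends smoothly across $p_i$.
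\end{definition}

By \eqref{eq:d}, the function $g_p$ is smooth away from $p$, where it has a singularity of weight $1$. Hence such an $f$ is of the form
\begin{equation}\label{eq:split}
  f=h+\sum_{i=1}^kc_ig_{p_i}
\end{equation}
with $h$ smooth on $\Cb$, and therefore Lipschitz.

\begin{theorem}[CLT for logarithmic singularities]\label{th:main}
For every $f$ as in Definition \ref{df:sing}, we have $\E(L_n(f))=n\int f\dd\mu$ and
\begin{equation}\label{eq:main}
  \frac{L_n(f)-n\int f\dd\mu}{\sqrt{\frac14\log n}}
  \xrightarrow[n\to\infty]{\mathrm{d}}
  \mathcal{N}(0,c_1^2+\cdots+c_k^2).
\end{equation}
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{se:main}, from Theorems \ref{th:lyap} and \ref{th:cov} below. As in \cite{CGX}, the Cram\'er--Wold device turns it into a multipoint CLT for the Green field $L_n(g_p)$, and for the logarithmic potential
\[
  \log|\det(zI-AB^{-1})|=L_n(g_z)-L_n(g_\infty)+\tfrac n2\log(1+|z|^2).
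\]

\subsection{A Lyapunov inequality}\label{ss:lyap}

In this subsection $(E,\mu)$ is any $\sigma$-finite measure space. Let $e_1,\ldots,e_n$ be orthonormal in $L^2_\C(\mu)$, and let $K$ be the orthogonal projection onto their span, with kernel $K(x,y)=\sum_je_j(x)\overline{e_j(y)}$. Let $(Z_1,\ldots,Z_n)$ have density
\begin{equation}\label{eq:dpp}
  \frac1{n!}\bigl|\det[e_j(x_i)]_{1\leq i,j\leq n}\bigr|^2
\end{equation}
with respect to $\mu^{\otimes n}$, and let $L(f)=\sum_jf(Z_j)$. For $f:E\to\R$ with $\int f(x)^2K(x,x)\dd\mu(x)<\infty$, define $m(f)=\int f(x)K(x,x)\dd\mu(x)$, and define $\sigma(f),\tau(f)\geq0$ by
\begin{align*}
  \sigma(f)^2&=\frac12\iint(f(x)-f(y))^2|K(x,y)|^2\dd\mu(x)\dd\mu(y),\\
  \tau(f)^2&=\iint(f(x)-f(y))^4|K(x,y)|^2\dd\mu(x)\dd\mu(y).
\end{align*}
It is classical that $m(f)$ and $\sigma(f)^2$ are the mean and the variance of $L(f)$, see \cite{HKPV}.

\begin{theorem}[Lyapunov inequality for projection kernels]\label{th:lyap}
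If $\tau(f)<\infty$, then for all $t\in\R$,
\begin{equation}\label{eq:lyap}
  \Bigl|\E\bigl(\ee^{\ii t(L(f)-m(f))}\bigr)-\ee^{-\frac12\sigma(f)^2t^2}\Bigr|
  \leq\frac{|t|^3}{6}\,\sigma(f)\,\tau(f).
\end{equation}
\end{theorem}

Theorem \ref{th:lyap} is proved in Section \ref{se:lyap}. It gives a CLT as soon as $\tau(f)=o(\sigma(f)^2)$, which is the analogue of the fourth moment condition of Lyapunov for sums of independent variables. For logarithmic singularities on the sphere, $\sigma(f)^2$ is of order $\log n$ while $\tau(f)$ stays bounded.

\subsection{Correlations}

The next statement is Theorem 1.5 of \cite{CGX}, with an explicit bound in place of $o(1)$.

\begin{theorem}[Green function : variance and covariance]\label{th:cov}
For all $n\geq1$ and all distinct $p,q\in\Cb$,
\[
  \Var(L_n(g_p))=\frac{H_n}{4}
  \quad\text{and}\quad
  \Bigl|\Cov(L_n(g_p),L_n(g_q))+\frac14+\frac12\log d(p,q)\Bigr|\leq\frac{1}{4n\,d(p,q)^2}.
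\]
\end{theorem}

Theorem \ref{th:cov} is proved in Section \ref{ss:cov}. Since our proof of the CLT never separates the singularities, they may depend on $n$ and collide.

\begin{corollary}[Merging singularities : CLT]\label{co:merge}
Let $f_n=h_n+\sum_{i=1}^kc_ig_{p_{n,i}}$, where $c_1,\ldots,c_k\in\R$ are fixed and $\|h_n\|_{\Lip}^2=o(\log n)$. Suppose that the limits
\[
  \alpha_{ij}=\lim_{n\to\infty}\frac{\log\min\bigl(n,d(p_{n,i},p_{n,j})^{-2}\bigr)}{\log n},
  \quad 1\leq i,j\leq k,
\]
exist, with $\alpha_{ii}=1$. Then \eqref{eq:main} holds for $f_n$, with limiting variance $\sum_{i,j}\alpha_{ij}c_ic_j$.
\end{corollary}

Corollary \ref{co:merge} is proved in Section \ref{ss:merge}. The case of mutual distances $n^{-o(1)}$, in which $\alpha$ is the identity matrix, is the extension indicated in \cite{CGX} after their Theorem 1.2.

\subsection{About earlier proofs}

To our knowledge, the only previous proof of Theorem \ref{th:main} is that of \cite{CGX}. For one singularity, they use either the Bartlett factorization followed by a compactness argument and Cram\'er's decomposition theorem, or Kostlan's independent radii and cumulants. For several singularities, they localize, and apply inductively a decoupling lemma for a ratio of three determinants, which needs lower bounds on these determinants. Their covariance asymptotics rests on spherical harmonics, the spectrum of the Berezin transform, and a bound on Legendre polynomials, with a separate argument for antipodal points. None of this is needed here. We do take from their paper the decomposition \eqref{eq:split}, the variance bound for Lipschitz functions, and the idea of computing the covariance with the Berezin transform. We do not revisit their extension to non-Gaussian matrix entries, which uses the Gaussian case as an input.

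General CLTs for determinantal processes go back to \cite{CL} and \cite{Soshnikov}, see also \citet[Th.~4.1]{BufetovDymov}. They require a test function whose supremum is small compared with the standard deviation. This fails for $g_p$, even after truncation at the microscopic scale, since one then compares $\log n$ with $\sqrt{\log n}$. The point of \eqref{eq:lyap} is that it involves only increments of $f$. We have not found it in the literature, but its ingredients have a history. Toeplitz determinants were studied through the failure of multiplicativity of compressions by \cite{Widom}. The log-Laplace transform of a bounded linear statistic is controlled by $\|[f,K]\|_2^2$ in \cite{BreuerDuits}. Closest in spirit is the elementary proof by \cite{DeleporteLambert} of the bulk CLT for $\mathcal{C}^1$ test functions of the infinite Ginibre process, which also uses a Taylor expansion of commutators with the projection. Proving a CLT through an approximate differential equation for the characteristic function is the method of \cite{Tikhomirov}.

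\section{Known properties of the spherical ensemble}\label{se:known}

\subsection{Rotations and chordal distance}

The rotations of the sphere act transitively on $\Cb$ and preserve $d$ and $\mu$. Since $d(0,z)^2=|z|^2/(1+|z|^2)$, integration in polar coordinates shows that for every $p\in\Cb$,
\begin{equation}\label{eq:unif}
  \text{under $\mu$, the variable $d(\cdot,p)^2$ is uniform on $[0,1]$.}
\end{equation}
In particular $g_p\in L^2(\mu)$ and $\int g_p\dd\mu=-\frac12$.

\subsection{Determinant and kernel}

The functions
\[
  e_{j+1}(z)=\sqrt{n\tbinom{n-1}{j}}\;\frac{z^j}{(1+|z|^2)^{(n-1)/2}},\quad 0\leq j\leq n-1,
\]
are orthonormal in $L^2_\C(\mu)$, by \eqref{eq:unif} and the Beta integral. By the Vandermonde identity, \eqref{eq:gas} is the corresponding law \eqref{eq:dpp}. The binomial formula and the identity $|1+z\overline w|^2=(1+|z|^2)(1+|w|^2)-|z-w|^2$ give for the kernel
\begin{equation}\label{eq:kernel}
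  K_n(x,x)=n
  \quad\text{and}\quad
  |K_n(x,y)|^2=n^2\bigl(1-d(x,y)^2\bigr)^{n-1}.
\end{equation}
Thus $\E(L_n(f))=n\int f\dd\mu$. We write $\sigma_n$ and $\tau_n$ for the quantities of Section \ref{ss:lyap} associated with $K_n$.

\subsection{Covariance and a random pair of points}

Let $(X,Y)$ have density $\frac1n|K_n|^2$ with respect to $\mu\otimes\mu$, and let $D=d(X,Y)$. This pair is exchangeable. By \eqref{eq:unif} and \eqref{eq:kernel}, the point $X$ has law $\mu$, the distance $D$ is independent of $X$, and
\begin{equation}\label{eq:D}
  \mathbb{P}(D^2>s)=(1-s)^n\quad\text{for $0\leq s\leq1$},
  \qquad\text{so that}\qquad
  \E(D^2)=\frac1{n+1}.
\end{equation}
Given $X$ and $D$, the point $Y$ is uniform on the circle with center $X$ and radius $D$. By definition,
\begin{equation}\label{eq:moments}
  \sigma_n(f)^2=\frac n2\,\E\bigl((f(X)-f(Y))^2\bigr)
  \quad\text{and}\quad
  \tau_n(f)^2=n\,\E\bigl((f(X)-f(Y))^4\bigr).
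\end{equation}
In particular $\sigma_n$ and $\sqrt{\tau_n}$ are seminorms. By polarization and exchangeability, for real $f,g\in L^2(\mu)$,
\begin{equation}\label{eq:cov}
  \Cov(L_n(f),L_n(g))=n\,\E\bigl(f(X)(g(X)-g(Y))\bigr).
\end{equation}

\section{Logarithmic singularities : proof of Theorem \ref{th:main}}\label{se:main}

\subsection{Proof of the CLT}

Write $f=h+g$ with $g=\sum_ic_ig_{p_i}$, as in \eqref{eq:split}, and set $b_n=\sqrt{\frac14\log n}$. Theorem \ref{th:cov} gives $\sigma_n(g)^2=b_n^2\sum_ic_i^2+O(1)$. Lemma \ref{le:incr} below gives $|\sigma_n(f)-\sigma_n(g)|\leq\|h\|_{\Lip}$ and $\tau_n(f)=O(1)$. Therefore
\begin{equation}\label{eq:two}
  \frac{\sigma_n(f)^2}{b_n^2}\xrightarrow[n\to\infty]{}\sum_{i=1}^kc_i^2
  \quad\text{and}\quad
  \frac{\sigma_n(f)\tau_n(f)}{b_n^3}\xrightarrow[n\to\infty]{}0.
\end{equation}
By Theorem \ref{th:lyap} applied at $t/b_n$, the characteristic function of $(L_n(f)-n\int f\dd\mu)/b_n$ converges at every $t\in\R$ to $\exp(-\frac{t^2}2\sum_ic_i^2)$. This is \eqref{eq:main}.\qed

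\subsection{Lemma for the increments}

\begin{lemma}[Moments of increments]\label{le:incr}
There is a constant $C$ such that for all $n\geq1$, all Lipschitz $h$, and all $p\in\Cb$,
\[
  \sigma_n(h)\leq\|h\|_{\Lip},\qquad\tau_n(h)\leq\|h\|_{\Lip}^2,\qquad\tau_n(g_p)\leq C.
\]
\end{lemma}

\begin{proof}
The bounds for $h$ follow from \eqref{eq:moments}, since $n\E(D^4)\leq n\E(D^2)\leq1$. By the triangle inequality,
\[
  |g_p(X)-g_p(Y)|\leq\max\Bigl\{\log\Bigl(1+\frac{D}{d(X,p)}\Bigr),\ \log\Bigl(1+\frac{D}{d(Y,p)}\Bigr)\Bigr\},
\]
and the two terms in the maximum have the same law. The variable $d(X,p)$ is independent of $D$, with density $2r$ on $[0,1]$. The substitution $r=Dv$ then gives
\[
  \tau_n(g_p)^2
  \leq2n\,\E\int_0^1\log^4\Bigl(1+\frac Dr\Bigr)\,2r\,\dd r
  \leq4n\,\E(D^2)\int_0^\infty\log^4\Bigl(1+\frac1v\Bigr)\,v\,\dd v.
\]
The last integral is finite, and $n\E(D^2)\leq1$.
\end{proof}

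\section{Characteristic function : proof of Theorem \ref{th:lyap}}\label{se:lyap}

We may assume that $f$ is bounded. Indeed, replacing $f$ by $f_N=\max(-N,\min(f,N))$ does not increase any increment. So $\tau(f_N)\leq\tau(f)$, and the left hand side of \eqref{eq:lyap} passes to the limit as $N\to\infty$ by dominated convergence. We write $m,\sigma,\tau$ for $m(f),\sigma(f),\tau(f)$, and we identify bounded functions with multiplication operators.

\medskip
\noindent\emph{Step 1. The determinant.}
Let $J:\C^n\to L^2_\C(\mu)$ be the isometry that sends the canonical basis to $e_1,\ldots,e_n$, so that $JJ^*=K$ and $KJ=J$. Let $u=\ee^{\ii tf}$. Expanding the determinant in \eqref{eq:dpp} and its conjugate, and integrating, gives the Andr\'eief identity
\[
  \varphi(t):=\E\bigl(\ee^{\ii tL(f)}\bigr)=\det M,
  \quad\text{where}\quad M=M(t)=J^*uJ.
\]
Set $F=J^*fJ$ and $\Gamma=(1-K)fJ$. Then $\Tr F=m$. Since $\int|K(x,y)|^2\dd\mu(y)=K(x,x)$, we also have
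\[
  \|\Gamma\|_2^2=\Tr(J^*f^2J)-\Tr(F^2)
  =\iint\bigl(f(x)^2-f(x)f(y)\bigr)|K(x,y)|^2\dd\mu(x)\dd\mu(y)=\sigma^2.
\]

\medskip
\noindent\emph{Step 2. The derivative of the matrix.}
Consider the operator
\[
  R=(uK-Ku)-\ii t\,(fK-Kf)\,u.
\]
Its kernel is $(\ee^{\ii t\delta}-1-\ii t\delta)\,u(y)K(x,y)$, where $\delta=f(x)-f(y)$. Since $|\ee^{\ii s}-1-\ii s|\leq s^2/2$ for real $s$,
\begin{equation}\label{eq:R}
  \|R\|_2\leq\tfrac12t^2\tau.
\end{equation}
The adjoint $\Gamma^*=J^*f(1-K)$ satisfies $\Gamma^*K=0$ and $\Gamma^*fJ=\Gamma^*\Gamma$. Hence $\Gamma^*RJ=\Gamma^*uJ-\ii t\,\Gamma^*\Gamma M$. Inserting $1=JJ^*+(1-K)$ between $f$ and $u$ in $M'=\ii J^*fuJ$, we obtain
\begin{equation}\label{eq:M}
  M'=\ii FM+\ii\,\Gamma^*uJ=(\ii F-t\,\Gamma^*\Gamma)M+\ii\,\Gamma^*RJ.
\end{equation}

\medskip
\noindent\emph{Step 3. The derivative of the determinant.}
Let $\adj M$ be the adjugate matrix, so that $M\adj M=(\det M)I$. Jacobi's formula $\varphi'=\Tr(M'\adj M)$ holds whether or not $M$ is invertible. With \eqref{eq:M}, it gives
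\[
  \varphi'(t)=(\ii m-\sigma^2t)\,\varphi(t)+\ii\Tr(\Gamma^*RJ\adj M).
\]
By the singular value decomposition, each singular value of $\adj M$ is a product of $n-1$ singular values of $M$. As $\|M\|_{\mathrm{op}}\leq1$, we get $\|\adj M\|_{\mathrm{op}}\leq1$. By the Cauchy--Schwarz inequality and \eqref{eq:R}, the last trace has modulus at most $\|\Gamma\|_2\|R\|_2\leq\frac12\sigma\tau t^2$. In terms of $\psi(t)=\ee^{-\ii mt}\varphi(t)$, this reads $|\psi'(t)+\sigma^2t\psi(t)|\leq\frac12\sigma\tau t^2$. Since $\psi(0)=1$, we conclude that
\[
  \bigl|\psi(t)-\ee^{-\frac12\sigma^2t^2}\bigr|
  =\Bigl|\int_0^t\ee^{-\frac12\sigma^2(t^2-s^2)}\bigl(\psi'(s)+\sigma^2s\psi(s)\bigr)\dd s\Bigr|
  \leq\frac{|t|^3}6\sigma\tau.
\]
This proves Theorem \ref{th:lyap}.\qed

\section{Green function : proof of Theorem \ref{th:cov} and Corollary \ref{co:merge}}\label{se:green}

\subsection{An exact formula for the covariance}

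Let $V$ be uniform on $[0,1]$ and independent of $D$. By \eqref{eq:D}, the product $W=VD^2$ has density $w_n(a)=n\int_a^1(1-s)^{n-1}\frac{\dd s}{s}$ on $(0,1)$. For $0\leq s<1$ and $0\leq a\leq1$, set
\[
  \Lambda(s,a)=\log\max\bigl(s(1-a),a(1-s)\bigr)=\log\max(s,a)+\log\bigl(1-\min(s,a)\bigr).
\]

\begin{lemma}[Covariance via circle averages]\label{le:cov}
For all $n\geq1$ and all $p,q\in\Cb$, distinct or not,
\[
  \Cov(L_n(g_p),L_n(g_q))=-\tfrac14-\tfrac14\,\E\bigl(\Lambda(W,d(p,q)^2)\bigr).
\]
\end{lemma}

\begin{proof}
We claim that for $x\in\Cb$ and $0<s<1$, with $a=d(x,p)^2$,
\begin{equation}\label{eq:jensen}
  \text{the average of $2g_p$ on the circle $\{y:d(x,y)^2=s\}$ is $\Lambda(s,a)$.}
\end{equation}
By rotation we take $x=0$. If $p=\infty$, then $2g_p=\log(1-s)=\Lambda(s,1)$ on the circle. Otherwise $|y|^2=s/(1-s)$ and $|p|^2=a/(1-a)$, and \eqref{eq:d} gives $2g_p(y)=\log|y-p|^2+\log((1-s)(1-a))$. By Jensen's formula, the average of $\log|y-p|$ on the circle is $\log\max(|y|,|p|)$, and \eqref{eq:jensen} follows.

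For $0<a<1$, the function $\Lambda(\cdot,a)$ is Lipschitz and equals $\log a$ at $0$. Its derivative is $-1/(1-s)$ for $s<a$, and $1/s$ for $s>a$. So \eqref{eq:jensen} and \eqref{eq:D} give, with $a=d(X,p)^2$,
\begin{align*}
  2n\,\E\bigl(g_p(X)-g_p(Y)\mid X\bigr)
  &=-n\int_0^1(1-s)^n\,\partial_s\Lambda(s,a)\,\dd s\\
  &=n\int_0^1(1-s)^{n-1}\Bigl(1-\frac{\mathbf{1}_{s>a}}{s}\Bigr)\dd s
  =1-w_n(a).
\end{align*}
Inserting this in \eqref{eq:cov}, we get
\[
  \Cov(L_n(g_q),L_n(g_p))=\frac12\int g_q\,\dd\mu-\frac12\int g_q(x)\,w_n\bigl(d(x,p)^2\bigr)\dd\mu(x).
\]
The first term is $-\frac14$. We integrate the second over the circles centered at $p$. By \eqref{eq:unif} and \eqref{eq:jensen}, it equals $-\frac14\int_0^1\Lambda(s,d(p,q)^2)\,w_n(s)\dd s$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cov}}\label{ss:cov}

From \eqref{eq:D} we get $-\E(\log D^2)=\int_0^1(1-(1-s)^n)\frac{\dd s}s=H_n$, and we see that $-\log(1-D^2)$ is exponential with mean $1/n$. Since $W=VD^2\leq D^2$,
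\begin{equation}\label{eq:W}
  \E(\log W)=-1-H_n,
  \qquad
  \E(W)\leq\frac1{2n},
  \qquad
  \E\bigl(-\log(1-W)\bigr)\leq\frac1n.
\end{equation}
For $p=q$ we have $\Lambda(W,0)=\log W$, and Lemma \ref{le:cov} gives the variance $H_n/4$. For $a=d(p,q)^2\in(0,1]$, the second expression of $\Lambda$ gives
\[
  \log(1-W)\leq\Lambda(W,a)-\log a\leq\frac Wa.
\]
Hence $|\E(\Lambda(W,a))-\log a|\leq1/(na)$, which is the bound on the covariance.\qed

\subsection{Proof of Corollary \ref{co:merge}}\label{ss:merge}

By \eqref{eq:W}, we have $\E|\log(nW)|\leq2\E(nW)-\E(\log(nW))\leq2+H_n-\log n\leq3$. Moreover, for every $a\in[0,1]$,
\[
  \bigl|\Lambda(W,a)-\log\max(\tfrac1n,a)\bigr|\leq|\log(nW)|-\log(1-W).
\]
So Lemma \ref{le:cov} gives, uniformly in $n$, $p$, and $q$,
\[
  \Cov(L_n(g_p),L_n(g_q))=\tfrac14\log\min\bigl(n,d(p,q)^{-2}\bigr)+O(1).
\]
Lemma \ref{le:incr} gives $\sigma_n(h_n)=o(b_n)$ and $\tau_n(f_n)=o(b_n^2)$. Therefore \eqref{eq:two} holds for $f_n$, with $\sum_{i,j}\alpha_{ij}c_ic_j$ in place of $\sum_ic_i^2$, and we conclude as in Section \ref{se:main}.\qed

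\section{Discussion about other test functions and other surfaces}

The inequality \eqref{eq:lyap} also covers two familiar regimes. If $f$ is bounded, then $\tau(f)\leq2\sqrt2\,\|f\|_\infty\sigma(f)$, which gives the CLT whenever $\|f\|_\infty=o(\sigma(f))$, for instance for counting functions with diverging variance. If $h$ is Lipschitz on the sphere, then $\tau_n(h)^2\leq n\E(D^4)\|h\|_{\Lip}^4\leq\frac2n\|h\|_{\Lip}^4$. So the characteristic function of $L_n(h)$, with no normalization, is within $O(|t|^3n^{-1/2})$ of that of the Gaussian law with the same mean and variance. This is a quantitative form of the asymptotic normality in \cite{RiderVirag}.

Section 7 of \cite{CGX} discusses general background charges and compact Riemann surfaces, where the exact formulas for one singularity are not available. Theorem \ref{th:lyap} applies to these processes. It reduces the CLT there to estimates of the two double integrals $\sigma(f)$ and $\tau(f)$, which we do not carry out here.

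{\footnotesize
\begin{thebibliography}{99}

\bibitem[Breuer and Duits(2014)]{BreuerDuits}
J.~Breuer and M.~Duits.
The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles.
\emph{Adv. Math.}, 265:441--484, 2014.

\bibitem[Bufetov and Dymov(2019)]{BufetovDymov}
A.~I. Bufetov and A.~V. Dymov.
A functional limit theorem for the sine-process.
\emph{Int. Math. Res. Not.}, 2019(1):249--319, 2019.

\bibitem[Chafa\"i et~al.(2026)]{CGX}
D.~Chafa\"i, D.~Garc\'ia-Zelada, and Y.~Y. Xu.
Singular central limit theorems for the spherical ensemble and beyond.
Preprint arXiv:2606.00330, 2026.

\bibitem[Costin and Lebowitz(1995)]{CL}
O.~Costin and J.~L. Lebowitz.
Gaussian fluctuation in random matrices.
\emph{Phys. Rev. Lett.}, 75:69--72, 1995.

\bibitem[Deleporte and Lambert(2025)]{DeleporteLambert}
A.~Deleporte and G.~Lambert.
Fluctuations of two-dimensional determinantal processes associated with Berezin--Toeplitz operators.
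Preprint arXiv:2506.11707, 2025.

\bibitem[Hough et~al.(2009)]{HKPV}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag.
\emph{Zeros of Gaussian analytic functions and determinantal point processes}.
University Lecture Series 51, American Mathematical Society, 2009.

\bibitem[Hughes et~al.(2001)]{HKO}
C.~P. Hughes, J.~P. Keating, and N.~O'Connell.
On the characteristic polynomial of a random unitary matrix.
\emph{Comm. Math. Phys.}, 220:429--451, 2001.

\bibitem[Keating and Snaith(2000)]{KS}
J.~P. Keating and N.~C. Snaith.
Random matrix theory and $\zeta(1/2+it)$.
\emph{Comm. Math. Phys.}, 214:57--89, 2000.

\bibitem[Krishnapur(2009)]{Krishnapur}
M.~Krishnapur.
From random matrices to random analytic functions.
\emph{Ann. Probab.}, 37(1):314--346, 2009.

\bibitem[Rider and Vir\'ag(2007)]{RiderVirag}
B.~Rider and B.~Vir\'ag.
Complex determinantal processes and $H^1$ noise.
\emph{Electron. J. Probab.}, 12:1238--1257, 2007.

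\bibitem[Soshnikov(2002)]{Soshnikov}
A.~Soshnikov.
Gaussian limit for determinantal random point fields.
\emph{Ann. Probab.}, 30(1):171--187, 2002.

\bibitem[Tikhomirov(1980)]{Tikhomirov}
A.~N. Tikhomirov.
On the convergence rate in the central limit theorem for weakly dependent random variables.
\emph{Theory Probab. Appl.}, 25(4):790--809, 1980.

\bibitem[Webb and Wong(2019)]{WW}
C.~Webb and M.~D. Wong.
On the moments of the characteristic polynomial of a Ginibre random matrix.
\emph{Proc. Lond. Math. Soc.}, 118(5):1017--1056, 2019.

\bibitem[Widom(1976)]{Widom}
H.~Widom.
Asymptotic behavior of block Toeplitz matrices and determinants. II.
\emph{Adv. Math.}, 21(1):1--29, 1976.

\end{thebibliography}
}

\end{document}
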